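\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable,array}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\qlineq{\sim_{\Q}}
\def\mult{\mathrm{mult}}
\def\lct{\mathrm{lct}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Thresholds of del Pezzo hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Park and Shramov showed, family by family, that the global
log canonical thresholds of 83 families of del Pezzo hypersurfaces in
$\P(a_0,a_1,a_2,a_3)$ are attained on coordinate curves. We give a
short proof of their theorem. A vanishing theorem excludes the smooth
points, and a few inequalities between the weights exclude the
singular ones.
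\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

We work over the field of complex numbers.

\section{Background}

Let $X$ be a Fano variety with quotient singularities. For an
effective $\Q$-divisor $D$ on $X$, write $\lct(X,D)$ for the largest
$\lambda$ such that $(X,\lambda D)$ is log canonical. The infimum of
these numbers over all $D\qlineq -K_X$ is the global log canonical
threshold $\lct(X)$. When it exceeds $\frac{\dim X}{\dim X+1}$, the
orbifold $X$ carries a K\"ahler--Einstein metric (see \cite{Ti87},
\cite{DeKo01}).

For del Pezzo hypersurfaces in weighted projective spaces, lower bounds
for $\lct(X)$ were found in \cite{JoKo01}, \cite{Ara02} and
\cite{BGN03}. The exact values were obtained in \cite{CPS10}, and they
tell which of these surfaces are exceptional or weakly exceptional.
Later work on del Pezzo hypersurfaces has concentrated on K-stability
(see \cite{JKW26} and the references there).

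The proof in \cite{CPS10} has a separate lemma for each family, apart
from one series that is referred to \cite{ChSh13}. Many of these lemmas
study the members of a specially chosen pencil, and the hardest ones
need three successive weighted blow ups. We know of no other proof. The
one below treats the families together. It takes the same
classification of weights as its starting point, and it uses no result
of \cite{CPS10}.

\section{Results}

Let $X\subset\P(a_0,a_1,a_2,a_3)$ be a quasismooth well-formed
hypersurface $f(x,y,z,t)=0$ of degree $d$, where $x$, $y$, $z$, $t$
have weights $a_0\le a_1\le a_2\le a_3$. Suppose that $I=\sum a_i-d$ is
positive, so that $X$ is a del Pezzo surface. For a quasihomogeneous
polynomial $g$, denote by $C_g$ the divisor $g=0$ on $X$.

\begin{theorem}[\cite{CPS10}]\label{theorem:main}
Suppose that $X$ is singular, that $2I<3a_0$, and that
$(a_0,a_1,a_2,a_3,d)$ is not of the form $(I-k,I+k,a,a+k,2a+k+I)$ with
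integers $0\le k<I$ and $a\ge I+k$. For $a_0\ne a_1$ one has
$$
\lct(X)=\min\left\{\lct\Big(X,\frac{I}{a_0}C_x\Big),\
\lct\Big(X,\frac{I}{a_1}C_y\Big),\
\lct\Big(X,\frac{I}{a_2}C_z\Big)\right\}.
$$
For $a_0=a_1$ one has $\lct(X)=\lct(X,\frac{I}{a_0}C)$, where $C$ is
any reducible member of $|\mathcal{O}_X(a_0)|$.
\end{theorem}

In the rest of the paper $X$ satisfies these hypotheses. It is not
assumed to be general in its family.

\section{Preliminaries}

Our references for singularities of pairs and for weighted
hypersurfaces are \cite{Ko97} and \cite{IF00}. Let $H$ be a Weil
divisor with $\mathcal{O}_X(H)\cong\mathcal{O}_X(1)$. Then
$-K_X\sim IH$ and $H^2=d/(a_0a_1a_2a_3)$, and
$H^0(X,\mathcal{O}_X(kH))$ is the part of degree $k$ of
$\C[x,y,z,t]/(f)$.

The possible weights are listed in \cite[Theorem~8]{JoKo01} for $I=1$.
For $I\ge2$ they are listed in \cite[Theorems~1.10 and~1.12]{ChSh13},
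which completes \cite{BGN03}. We need only the following consequence of
these lists.

\begin{theorem}\label{theorem:list}
Either $d=2a_3$ and the four weights are distinct, or $X$ occurs in the
table of Part~\ref{part:table}. If $a_0=1$, then $(a_0,a_1,a_2,a_3,d)$
is $(1,2,3,5,10)$, $(1,3,5,7,15)$ or $(1,3,5,8,16)$.
\end{theorem}

In particular, $d\le 3a_3$ and $a_1\ge2$. The equality $a_1=a_2$ holds
only in row~1 of the table. The equality $a_0=a_1$ holds only for the
weights $(3,3,4,4)$ and $(3,3,5,5)$. In these two cases
$f=F(x,y)+G(z,t)$, where $G$ is a cubic form with distinct roots. The
reducible members of $|3H|$ are then cut out by the linear factors of
$F$. In orbifold charts each of them has one ordinary triple point and
no other singularity, so its threshold is $\frac23$.

Next, let $(U,O)$ be a germ of a smooth surface with analytic
coordinates $\xi$, $\eta$, and let $q\ge1$ be rational. Let $v$ be the
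weighted order of vanishing with $v(\xi)=1$ and $v(\eta)=q$, extended
linearly to $\Q$-divisors. Let $\ell$ be the tangent line to $\eta=0$
at $O$. For effective $\Q$-divisors $F$ and $G$ without common
components we have
\begin{equation}\label{equation:v}
\mult_O(F)\le v(F)\le q\,\mult_O(F),\qquad
v(F)v(G)\le q\,(F\cdot G)_O.
\end{equation}
To get the last inequality, write $q=q_2/q_1$, pull back by
$(\xi,\eta)\mapsto(\xi^{q_1},\eta^{q_2})$, and bound the intersection
number from below by the product of the multiplicities. If $(U,F)$ is
log canonical, then $v(F)\le 1+q$. If $Z$ is a smooth curve tangent to
$\ell$, then $v(Z)\ge\min(2,q)$.

The following theorem goes back to Varchenko. For a proof that allows
non-reduced curves see \cite[Theorem~1.4]{Co18} (cf. \cite{Pa24}).

\begin{theorem}\label{theorem:Varchenko}
Let $g$ be a non-zero holomorphic germ vanishing at $O$. In suitable
analytic coordinates, the log canonical threshold of $g$ at $O$ is
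$1/\tau$, where $(\tau,\tau)$ lies on the boundary of the Newton
polygon of $g$.
\end{theorem}

\begin{lemma}\label{lemma:valuation}
Let a finite group act on $(U,O)$, and let $B$ be an invariant
effective $\Q$-divisor such that $(U,B)$ is not log canonical at $O$.
Then $\xi$, $\eta$ and $q$ can be chosen so that $v(B)>1+q$ and $\ell$
is invariant, provided that some tangent line at $O$ is invariant.
\end{lemma}

\begin{proof}
Put $M=\mult_O(B)$. If $M>2$, take $q=1$ and any invariant $\ell$.
Suppose that $M\le 2$, and let $g$ be an equation of an integral
multiple $NB$. By Theorem~\ref{theorem:Varchenko}, in suitable
coordinates the point $(N,N)$ is outside the Newton polygon of $g$. A
linear form with positive rational coefficients separates the point
from the polygon, and this gives $v$ with $v(B)>1+q$. Let $k$ be the
coefficient of $\ell$ in the tangent cone of $B$. Then
$$
1+q<v(B)\le (M-k)+kq\le 2+k(q-1).
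$$
Hence $k>1\ge M/2$. At most one line has such a coefficient, so $\ell$
is invariant.
\end{proof}

By a \emph{coordinate} we mean a member of any quasihomogeneous
coordinate system on $\P(a_0,a_1,a_2,a_3)$.

\begin{lemma}\label{lemma:components}
Let $g$ be a coordinate of weight $k$. Then $f|_{g=0}$ is a product of
distinct irreducible polynomials $h_i$. Put $Z_i=\{g=h_i=0\}$,
$\delta_i=\deg h_i$ and $\gamma=kH^2/d$. Then $C_g=\sum Z_i$, and
$$
H\cdot Z_i=\gamma\delta_i,\qquad
Z_i\cdot Z_j=\gamma\delta_i\delta_j\ \ (i\ne j),\qquad
Z_i^2=\gamma\delta_i(k+\delta_i-d).
$$
\end{lemma}

\begin{proof}
If $f=gf_1+h^2f_2$ with $\deg h>0$, then the affine cone over $X$ is
singular along the positive-dimensional set $g=f_1=h=0$. This proves
the first assertion. On the cone, the ideal of $Z_j$ is $(g,h_j)$, and
$g$ vanishes on $Z_i$. So $Z_j$ and $C_{h_j}$ cut out the same divisor
on $Z_i$ for $i\ne j$, that is, $Z_i\cdot Z_j=\delta_jH\cdot Z_i$. By
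symmetry, $H\cdot Z_i/\delta_i$ does not depend on $i$. All three
formulas now follow from $\sum Z_i\sim kH$ and $\sum\delta_i=d$.
\end{proof}

We call $\delta_i$ the \emph{degree} of the component $Z_i$. Note that
$\delta_i\ge a_0$.

\section{Notation}

\begin{itemize}
\item $O_x$, $O_y$, $O_z$, $O_t$ are the coordinate points of
$\P(a_0,a_1,a_2,a_3)$.

\item The \emph{test curves} are $C_x$, $C_y$, $C_z$ if $a_0\ne a_1$,
and the reducible members of $|a_0H|$ if $a_0=a_1$.

\item $c$ is the minimum of $k\,\lct(X,C)$ over the test curves
$C\sim kH$. Thus $c\le a_0$.

\item A point $P\in X$ is \emph{bad} if $(X,B)$ is not log canonical at
$P$ for some effective $\Q$-divisor $B\qlineq cH$.

\item Near a point $P$ of index $r$, the surface $X$ is the quotient of
a smooth germ $(U,O)$ by a cyclic group of order $r$ that acts freely
outside $O$. Multiplicity, smoothness and tangency of curves at $P$
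always refer to their preimages in $U$. Log canonicity can be checked
on $U$, and a local intersection number on $U$ is at most $r$ times the
global one on $X$.
\end{itemize}

To each singular point $P$ of $X$ we attach three numbers $a$, $b$,
$e$. Any three weights are coprime, so at most two coordinates are
non-zero at $P$. Suppose that two coordinates $s$, $s'$ are non-zero
and that the weight of $s$ divides that of $s'$. Then we replace $s'$
by a suitable $s'-\alpha s^k$ that vanishes at $P$. After this, the
coordinates can be named $s$, $s'$, $u$, $w$ so that one of the
following holds.

\begin{itemize}
\item $P$ is a \emph{vertex}: only $s$ is non-zero at $P$. Then $r$ is
the weight of $s$, and $f$ contains a monomial $s^js'$ by
quasismoothness. If there is a choice, we take $s'$ of the largest
weight. We let $e$ be the weight of $s'$.

\item $P$ is an \emph{edge point}: $s$ and $s'$ are non-zero at $P$,
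and neither of their weights divides the other. Then $r$ is the
greatest common divisor of these weights, and we let $e$ be their least
common multiple. Since $r$ divides $d$ but not the weights of $u$ and
$w$, the derivatives $f_u$ and $f_w$ vanish at $P$.
\end{itemize}

In both cases $U$ is the slice $s=1$ of the affine cone, and $u$, $w$
are local coordinates on $U$. We denote their weights by $a$ and $b$,
where $a\le b$. Then
\begin{equation}\label{equation:volume}
rH^2=\frac{d}{abe}.
\end{equation}

\section{The scheme of the proof}

Theorem~\ref{theorem:main} says that $\lct(X)=c/I$. The inequality
$\lct(X)\le c/I$ holds by definition, so we have to show that there are
no bad points.

\smallskip
\textbf{Step 1.} If there is a bad point, then there is a singular one
(Section~\ref{section:smooth}). Otherwise a vanishing theorem would
produce a form of degree smaller than $a_0$.

\smallskip
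\textbf{Step 2.} A bad singular point satisfies $cd>be$. A bad vertex
also satisfies $cd>2ae$ and, under mild conditions, $cd>2ab$
(Section~\ref{section:singular}). We get these inequalities by applying
\eqref{equation:v} to the coordinate curves through the point.

\smallskip
\textbf{Step 3.} We compare the estimates of Step~2 with the upper
bounds for $c$ given in the table (Part~\ref{part:cases}). The 33
families with $d=2a_3$ need no table.

\smallskip
Several ideas are borrowed. Step~1 imitates the use of Nadel vanishing
for exceptional quotient singularities in \cite{ChSh11}. The
subtraction of a log canonical divisor in Lemma~\ref{lemma:convexity}
is the convexity trick that runs through \cite{CPS10}. The bound
$cd>be$ is a local relative of \cite[Proposition~11]{JoKo01} and
\cite[Corollary~5.3]{BGN03}. Local inequalities that improve on
inversion of adjunction, in the spirit of our
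Lemmas~\ref{lemma:smooth-curve} and~\ref{lemma:singular-curve}, appear
in \cite{Ch13}, \cite{CRZ18} and \cite{HJL22}. Weighted multiplicities
at an orbifold point are used to compute a global threshold in
\cite{To22}.

\part{General estimates}

\section{Smooth points}\label{section:smooth}

\begin{lemma}\label{lemma:smooth-points}
If no singular point of $X$ is bad, then no point of $X$ is bad.
\end{lemma}

\begin{proof}
Suppose that $(X,B)$ is not log canonical, where $B\qlineq cH$ is
effective. For a rational $\lambda<1$ close to $1$, the locus $\Sigma$
where $(X,\lambda B)$ is not Kawamata log terminal is non-empty and
contains no singular point of $X$. If $\Sigma$ contained a curve $Z$,
then $H\cdot Z$ would be a positive integer, and $Z$ would have
coefficient at least $1$ in $B$. This is impossible, since
$$
H\cdot B=cH^2\le\frac{d}{a_1a_2a_3}\le\frac{3}{a_1a_2}<1.
$$
So $\Sigma$ is finite. Pick $P\in\Sigma$.

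Let $k\ge a_0-1$ be an integer. The divisor
$kH-K_X-\lambda B\qlineq(k+I-\lambda c)H$ is ample. Take a log
resolution $\pi\colon Y\to X$ of $(X,B)$, and put
$$
A=K_Y-\pi^*(K_X+\lambda B),\qquad
\mathcal{F}=\pi_*\mathcal{O}_Y\big(\lceil\pi^*(kH)+A\rceil\big)
\subset\mathcal{O}_X(kH).
$$
The Kawamata--Viehweg theorem \cite[Theorem~2.64]{KM98} says that
$H^1(Y,\mathcal{O}_Y(K_Y+\lceil M\rceil))=0$ for a nef and big
$\Q$-divisor $M$ whose fractional part has simple normal crossing
support. We apply it to $M=\pi^*(kH-K_X-\lambda B)$, and the Leray
spectral sequence gives $H^1(X,\mathcal{F})=0$.

Over $X\setminus\Sigma$ the coefficients of $A$ exceed $-1$. There we
have $\lceil\pi^*(kH)+A\rceil\ge\lfloor\pi^*(kH)\rfloor$, and hence
$\mathcal{F}=\mathcal{O}_X(kH)$. Near $P$ the divisor $H$ is Cartier,
and some curve over $P$ has coefficient at most $-1$ in $A$, so that
the local sections of $\mathcal{F}$ vanish at $P$. The sheaf
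$\mathcal{O}_X(kH)/\mathcal{F}$ has finite support, and its sections
lift to $X$. Thus some form of degree $k$ does not vanish at $P$.

If $a_0\ge2$, this is absurd for $k=a_0-1$.

If $a_0=1$, we take $k=1$ and see that $x(P)\ne0$. Subtracting
multiples of powers of $x$ from $y$ and $z$, we may assume that
$y(P)=z(P)=0$. By Theorem~\ref{theorem:list} and quasismoothness, $f$
contains either $t^2$, or both $xt^2$ and $y^5$. So $X$ contains
neither of the lines $x=z=0$ and $y=z=0$, and the pencil spanned by $z$
and $x^{a_2-a_1}y$ has no fixed curve. Intersecting $B$ with its
general member, we get
$$
1<\mult_P(B)\le ca_2H^2\le\frac{d}{a_1a_3}\le1,
$$
which is a contradiction.
\end{proof}

\section{Singular points}\label{section:singular}

From now on, $P$ is a bad singular point of $X$. By
Lemma~\ref{lemma:valuation} we can fix $v$, $q$ and an invariant line
$\ell$ on its chart $U$ so that the set
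$$
\mathcal{B}=\big\{B\ \big|\ B \text{ is effective},\ B\qlineq cH,\
v(B)>1+q\big\}
$$
is not empty. The group acts on $u$ and $w$ with weights $a$ and $b$.
Hence $\ell$ is tangent to $C_u$ or to $C_w$, unless $a\equiv b$ modulo
$r$.

\begin{lemma}\label{lemma:convexity}
In the notation of Lemma~\ref{lemma:components}, suppose that
$(X,\frac ckC_g)$ is log canonical at $P$. Then $\mathcal{B}$ contains
a divisor $B=\sum m_iZ_i+\Omega$ such that $\Omega$ contains none of
the $Z_i$, some $m_i$ is zero, and $\sum m_i\delta_i\le c$.
\end{lemma}

\begin{proof}
Put $T=\frac ckC_g$, so that $v(T)\le1+q$. Take $B_0\in\mathcal{B}$,
and let $\epsilon$ be the largest number for which $B_0-\epsilon T$ is
effective. Then $\epsilon<1$, since $B_0\qlineq T$ and $B_0\ne T$. The
divisor $B=(B_0-\epsilon T)/(1-\epsilon)$ lies in $\mathcal{B}$ and
does not contain some $Z_j$. Therefore
$c\gamma\delta_j=B\cdot Z_j\ge\sum_i m_i\gamma\delta_i\delta_j$.
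\end{proof}

The proof of the next lemma does not use the inequality $a\le b$. So
the lemma remains true if we exchange $(u,a)$ and $(w,b)$.

\begin{lemma}\label{lemma:smooth-curve}
Let $Z$ be the component of $C_u$ through $P$, and let $\delta$ be its
degree.
\begin{enumerate}
\item One has $cd>be$.
\item If $C_u$ is tangent to $\ell$, then either $c\delta>2be$, or
$\dfrac{c(d-a)}{be}+\dfrac c\delta>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C_u$ is smooth at $P$ and $c\le a$, so
Lemma~\ref{lemma:convexity} applies. It gives a divisor
$B=mZ+\Delta$ in $\mathcal{B}$, where $\Delta$ does not contain $Z$ and
$0\le m\le c/\delta\le1$. By Lemma~\ref{lemma:components} and
\eqref{equation:volume},
$$
h:=r\Delta\cdot Z=\frac{\delta}{be}\big(c+m(d-a-\delta)\big).
$$
This is an affine function of $m$. It equals $\frac{c\delta}{be}$ at
$m=0$ and $\frac{c(d-a)}{be}$ at $m=c/\delta$. So it is enough to prove
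that $h>1$ for (1), and that $m+h>2$ for (2). Put $V=v(Z)$. By
\eqref{equation:v} we have $1\le V\le q$ and
$$
1+q<v(B)\le\phi(V),\qquad\text{where}\quad\phi(V)=mV+\frac{qh}{V}.
$$

If $h\le1$, then $\phi(V)\le V+q/V\le1+q$. This proves (1).

Suppose that $Z$ is tangent to $\ell$ and $m+h\le2$. Then
$\min(2,q)\le V\le q$. We have
$$
\phi(q)\le mq+2-m=1+q-(1-m)(q-1)\le 1+q.
$$
If $q\ge2$, we also have $\phi(2)\le 2m+q-\frac{qm}{2}\le m+q\le1+q$.
The function $\phi$ is convex, so $\phi(V)\le1+q$. This proves (2).
\end{proof}

\begin{lemma}\label{lemma:vertex}
If $P$ is a vertex, then $cd>2ae$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is tangent to $C_u$ or $C_w$. Indeed, if
$a\equiv b$ modulo $r$, then we can replace $w$ by
$w-\alpha us^{(b-a)/r}$ for any constant $\alpha$. Since
$\partial f/\partial s'$ does not vanish at $P$, the factor of
$f|_{u=0}$ or of $f|_{w=0}$ that vanishes at $P$ involves $s'$. Thus
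$e\le\delta\le d$ in Lemma~\ref{lemma:smooth-curve}.

If $\ell$ is tangent to $C_w$, that lemma gives $cd>2ae$ or
$c(d-b+a)>2ae$, and we are done. If $\ell$ is tangent to $C_u$, it
gives $c(d-a+b)>2be$. This suffices, because
$\frac da-\frac{d-a+b}{b}=\frac{(b-a)(d-a)}{ab}\ge0$.
\end{proof}

At a vertex, the \emph{order} of a monomial $s^ku^iw^j$ is $i+j$.

\begin{lemma}\label{lemma:singular-curve}
Suppose that $P$ is a vertex and that $(X,\frac ceC_{s'})$ is log
canonical at $P$.
\begin{enumerate}
\item All monomials of the lowest order in $f|_{s'=0}$ are divisible by
$s$.
\item If $C_{s'}$ is singular at $P$ and $c\le\frac45a$, then $cd>2ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:convexity} to $g=s'$. Here $r\gamma=1/(ab)$. The
multiplicity $\mu_i=\mult_P(Z_i)$ is the lowest order of a monomial in
$h_i$, and hence $\delta_i\ge a\mu_i$.

Suppose that (1) fails. The part of the lowest order of a product is
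the product of such parts of its factors. So each $h_i$ contains a
monomial of order $\mu_i$ in $u$ and $w$ alone, which gives
$\delta_i\le b\mu_i$. Choose $i$ with $m_i=0$. Then \eqref{equation:v}
yields the contradiction
$$
v(B)\le\frac{q\,rB\cdot Z_i}{\mu_i}=\frac{qc\delta_i}{ab\mu_i}
\le\frac{qc}{a}\le q.
$$

Suppose that (2) fails. Then
$r\Omega\cdot C_{s'}\le rB\cdot C_{s'}=cd/(ab)\le2$. Let $V$ be the
maximum of $v(Z_i)/\mu_i$ over the components through $P$, so that
$1\le V\le q$. Since $\sum\mu_i\ge2$, we have $v(C_{s'})\ge V+1$. Since
$\sum m_i\mu_i\le c/a\le\frac45$, we get from \eqref{equation:v} that
$$
1+q<v(B)\le\frac45V+\frac{2q}{V+1}.
$$
The right-hand side is convex in $V$. At $V=1$ it equals $\frac45+q$,
and at $V=q$ it equals
$$
1+q-\frac{(q-2)^2+1}{5(q+1)}.
$$
Both values are less than $1+q$, which is a contradiction.
\end{proof}

\part{The cases}\label{part:cases}

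For each of its rows, the table gives a number $\theta$ with
$c\le\theta a_0$.

\section{Points other than $O_t$}

\begin{lemma}\label{lemma:general}
Suppose that $cd\le2a_0a_3$, and that either $d=2a_3$ or
$c\le\frac45a_0$. Then $P=O_t$ and $a_2<a_3$.
\end{lemma}

\begin{proof}
At an edge point, $e$ is at least twice the weight of each of $s$ and
$s'$. Then $be\ge2a_0a_3$, which contradicts
Lemma~\ref{lemma:smooth-curve}(1). So $P$ is a vertex, and $r$, $a$,
$b$, $e$ are the four weights.

Suppose that the assertion fails. Then $b=a_3$ or $e=a_3$.
Lemma~\ref{lemma:vertex} excludes the second possibility. Thus
$e<b=a_3$, and Lemma~\ref{lemma:smooth-curve}(1) gives $e<2a_0$.

We claim that $C_{s'}$ is a test curve and is singular at $P$. If
$a_0=a_1$, then $f=F(x,y)+G(z,t)$, the point $P$ lies on $z=t=0$, and
$s'$ is the factor of $F$ that vanishes at $P$. So the claim holds. Let
$a_0<a_1$. We cannot have $e=a_1=a_2$, because in row~1 the inequality
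$cd\le 2a_0a_1\le a_1a_3$ would then contradict
Lemma~\ref{lemma:smooth-curve}(1). So $e$ occurs only once among the
weights. As $e<2a_0$, the space of forms of degree $e$ is spanned by
one of $x$, $y$, $z$. Hence $C_{s'}$ is a test curve. If it were smooth
at $P$, then $f$ would contain $s^ju$ or $s^jw$. The weight of the
corresponding variable would be congruent to $e$ modulo $r$, and
smaller than $e$ by the choice of $s'$. This would give
$e\ge a_0+r\ge2a_0$. The claim follows.

If $d=2a_3$, then $w=t$, and $f$ contains $t^2$ by quasismoothness.
This is a monomial of the lowest order in $f|_{s'=0}$, contrary to
Lemma~\ref{lemma:singular-curve}(1). If $c\le\frac45a_0$, then
Lemma~\ref{lemma:singular-curve}(2) gives $cd>2ab\ge2a_0a_3$, contrary
to the hypothesis.
\end{proof}

\begin{lemma}\label{lemma:remaining}
In all cases $P=O_t$ and $a_2<a_3$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:general} applies if $d=2a_3$. It applies if
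$\theta\le\frac23$, because $d\le3a_3$. It also applies to rows~6
and~19 and to the six sporadic members of row~13, where
$\theta\le\frac34$ and $\theta d\le2a_3$. Four groups remain, and in
all of them $a_2<a_3$. Suppose that $P\ne O_t$. We use that a
coordinate point of weight $r$ can lie on $X$ only if another weight is
congruent to $d$ modulo $r$.

\smallskip
\emph{Row 12.} For $(1,3,5,7)$ the only singular point is $O_t$. For
$(2,3,4,5)$ we may assume that $P=O_x$, after replacing $z$ by
$z-\alpha x^2$. Then $(a,b,e)=(3,5,4)$ and $c\le2$. As $f$ contains
$xt^2$, the curve $C_z$ has multiplicity $2$ at $P$, so that
$(X,\frac c4C_z)$ is log canonical at $P$. Now $cd\le24<2ab$
contradicts Lemma~\ref{lemma:singular-curve}(2).

\smallskip
\emph{Row 16.} Here $O_z\notin X$ and
$cd=3ca_2\le\frac52a_0a_2\le a_2a_3$. At $O_y$ the curve $C_x$ is
singular and $(a,b)=(a_2,a_3)$, so this point is excluded by
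Lemma~\ref{lemma:singular-curve}(2). At $O_x$ we have
$\{b,e\}=\{a_2,a_3\}$. If $a_0=10$, there is also an edge point, where
$(b,e)=(a_3,2a_2)$. These points are excluded by
Lemma~\ref{lemma:smooth-curve}(1).

\smallskip
\emph{Row 17.} Here $O_y,O_z\notin X$ and $cd\le96$. At $O_x$ we have
$(a,b,e)=(6,8,9)$, contrary to Lemma~\ref{lemma:vertex}. At the edge
points $(a,b,e)$ is $(5,9,24)$ or $(5,8,18)$, contrary to
Lemma~\ref{lemma:smooth-curve}(1).

\smallskip
\emph{The series $(8,4n+5,4n+7,4n+9)$ in row 13.} There are no edge
points, and we have $c\le6\le\frac45a_1$ and
$cd\le6(12n+23)\le2a_1a_3$. The curve $C_z$ is singular at $O_x$, where
$(a,b)=(a_1,a_3)$. The curve $C_x$ is singular at $O_y$, where
$(a,b)=(a_2,a_3)$. Lemma~\ref{lemma:singular-curve}(2) excludes both
points.

So $P=O_z$ and $(a,b,e)=(8,a_1,a_3)$. Since $0<b-a<r$, the line $\ell$
is tangent to $C_x$ or $C_y$. The component of $C_x$ through $P$ has
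degree $\delta=a_3$, and
$$
c\delta\le2be,\qquad
\frac{c(d-a)}{be}+\frac c\delta=\frac{4c}{a_3}\le\frac{24}{13}.
$$
The component of $C_y$ through $P$ has degree $\delta=a_2+a_3$, and
$$
c\delta\le2ae,\qquad
\frac{c(d-b)}{ae}+\frac c\delta=\frac c4+\frac{c}{a_2+a_3}\le\frac74.
$$
Either case contradicts Lemma~\ref{lemma:smooth-curve}(2).
\end{proof}

\section{The point $O_t$}

\begin{lemma}\label{lemma:Ot}
If $a_2<a_3$, then $P\ne O_t$.
\end{lemma}

\begin{proof}
Suppose that $P=O_t$. Then $d\equiv e$ modulo $a_3$, where $e<a_3$. By
Theorem~\ref{theorem:list}, we have $d=2a_3+e$, and $X$ is in one of
the rows 1--19. In these rows $e$ occurs only once among the weights.
So $C_{s'}$ is a test curve, and it is singular at $P$.

\smallskip
\emph{Rows 1--12.} Here $s'=x$ and $(a,b)=(a_1,a_2)$. Every entry of
these rows satisfies
\begin{equation}\label{equation:check}
\theta a_0\le\tfrac45a_1,\qquad \theta a_0d\le2a_1a_2.
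\end{equation}
This contradicts Lemma~\ref{lemma:singular-curve}(2).

\smallskip
\emph{Rows 14--19.} Here $s'=y$, except that $s'=z$ in row~19. In
rows~18 and~19 the polynomial $f|_{s'=0}$ does not involve $t$. In
rows 14--17 it is a combination of the two monomials given in the
table. Both of them occur, because $f|_{s'=0}$ has no repeated factor,
and $z^3$ or $xz^3$ has the lowest order. This contradicts
Lemma~\ref{lemma:singular-curve}(1).

\smallskip
\emph{Row 13.} Here $(a,b,e)=(a_0,a_2,a_1)$ and $c\le\frac34a_0$. Up to
non-zero coefficients,
$$
f|_{x=0}=t(yt+z^2),\qquad f|_{y=0}=z(zt+x^k),\quad k\ge3.
$$
Since $0<b-a<r$, the line $\ell$ is tangent to $C_x$ or $C_z$.

Suppose that it is tangent to $C_x$. We use
Lemma~\ref{lemma:smooth-curve}(2) with $\delta=2a_2$. Since
$c\delta\le2be$, it gives $c(2j+1)>4a_2$, where $j=(d-a_0)/a_1$. But
$(a_0,j)$ is $(8,3)$, $(11,4)$ or $(14,5)$, and then $a_2$ is at least
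$11$, $19$ or $29$, respectively. In each case
$\frac34a_0(2j+1)\le4a_2$, which is a contradiction.

So $\ell$ is tangent to $C_z$. Then both components of $C_y$ are smooth
at $P$ and tangent to $\ell$. By Lemma~\ref{lemma:convexity}, some
$B\in\mathcal{B}$ does not contain one of them, say $Z$. The degree of
$Z$ is at most $a_2+a_3$, and $3a_3\le5a_2$ throughout the row.
Therefore
$$
2q\le(1+q)\min(2,q)<v(B)v(Z)\le q\,rB\cdot Z
\le q\,\frac{c(a_2+a_3)}{a_0a_2}\le2q,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemmas~\ref{lemma:remaining} and~\ref{lemma:Ot}, no singular point
of $X$ is bad. By Lemma~\ref{lemma:smooth-points}, there are no bad
points at all. Hence $\lct(X)=c/I$.
\end{proof}

\part{The Small Table}\label{part:table}

The table lists the families with $d\ne2a_3$, where $n$ denotes a
positive integer. The third column names a test curve and gives all
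monomials of degree $d$ in the other three variables. If $a_0=a_1$, we
choose $x$ so that $C_x$ is reducible. In rows 13--16 we add the
monomials for $C_y$ on a separate line; alternatives in square brackets
follow the order of the weights. Where exactly two monomials are given,
both occur in $f$ by Lemma~\ref{lemma:components}.

The first curve named in a row is singular at the point in the fourth
column. Give the two local coordinates at this point weights $p_1$,
$p_2$ for which all listed monomials have weight $1$. The threshold of
the curve is then at most $p_1+p_2$, and this yields the bound
$c\le\theta a_0$ in the last column. For example, in row~13 the local
monomials are $t^2$ and $z^2t$, so that $c\le(\frac12+\frac14)a_0$. In
row~19 we get $c\le(\frac16+\frac14)a_2=\frac{25}{36}a_0$. In row~12 we
use only $c\le a_0$.

The second inequality in \eqref{equation:check} is tightest for
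$(2,3,4,5)$, where it is an equality, and for $(13,14,23,33)$, where it
reads $641\frac78\le644$.

{\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{6.6cm}|>{\raggedright\arraybackslash}p{5.1cm}|c|c|}
\hline
Row & Weights & Monomials & Point & $\theta$\\
\hline
\endhead
\multicolumn{5}{|c|}{$d=2a_3+a_0$}\\
\hline
1 & $(2,2n+1,2n+1,4n+1)$,\newline $(4,2n+3,2n+3,4n+4)$
  & $C_x$: quartic in $y$, $z$ & $O_t$ & $1/2$\\
\hline
2 & $(4,2n+1,4n+2,6n+1)$, $n\ge2$
  & $C_x$: cubic in $y^2$, $z$ & $O_t$ & $1/2$\\
\hline
3 & $(3,3n+1,6n+1,9n)$,\newline $(6,6n+5,12n+8,18n+9)$
  & $C_x$: $z^3$, $y^3t$ & $O_t$ & $2/3$\\
\hline
4 & $(3,3n+1,3n+2,6n+1)$,\newline $(9,3n+8,3n+11,6n+13)$
  & $C_x$: $z^2t$, $y^3z$ & $O_t$ & $2/3$\\
\hline
5 & $(13,14,23,33)$, $(13,17,27,41)$, $(13,20,31,49)$, $(13,23,35,57)$
  & $C_x$: $z^2t$, $y^4z$ & $O_t$ & $5/8$\\
\hline
6 & $(3,5,7,11)$ & $C_x$: $z^2t$, $y^5$ & $O_t$ & $7/10$\\
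\hline
7 & $(7,8,19,25)$, $(7,11,27,37)$
  & $C_x$: $z^3$, $y^4t$ & $O_t$ & $7/12$\\
\hline
8 & $(7,10,15,19)$, $(7,18,27,37)$, $(7,26,39,55)$
  & $C_x$: $z^3$, $y^3z$ & $O_t$ & $5/9$\\
\hline
9 & $(13,18,45,61)$ & $C_x$: $z^3$, $y^5z$ & $O_t$ & $7/15$\\
\hline
10 & $(13,14,19,29)$, $(13,20,29,47)$
  & $C_x$: $yz^3$, $y^3t$ & $O_t$ & $5/9$\\
\hline
11 & $(11,21,28,47)$ & $C_x$: $yz^3$, $y^5$ & $O_t$ & $7/15$\\
\hline
12 & $(1,3,5,7)$, $(2,3,4,5)$ & & & $1$\\
\hline
\multicolumn{5}{|c|}{$d=2a_3+a_1$}\\
\hline
13 & $(8,4n+5,4n+7,4n+9)$,\newline $(11,13,19,25)$, $(11,17,24,31)$,
  $(11,21,29,37)$, $(11,25,34,43)$, $(11,29,39,49)$, $(14,17,29,41)$
  & $C_x$: $yt^2$, $z^2t$\newline
    $C_y$: $z^2t$, $x^kz$,\newline where $k=(a_2+a_3)/a_0$
  & $O_y$ & $3/4$\\
\hline
14 & $(5,14,17,21)$
  & $C_x$: $yt^2$, $y^4$\newline $C_y$: $xz^3$, $x^7t$
  & $O_z$ & $5/8$\\
\hline
15 & $(9,11,12,17)$, $(9,19,24,31)$, $(11,17,20,27)$, $(11,25,32,41)$
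  & $C_x$: $yt^2$, $y^3z$\newline
    $C_y$: $xz^3$, $[x^5,x^9,x^4t,x^6t]$
  & $O_z$ & $2/3$\\
\hline
16 & $(5,7,11,13)$, $(5,13,19,22)$, $(5,19,27,31)$, $(10,13,25,31)$,
  $(10,19,35,43)$
  & $C_x$: $yt^2$, $z^3$\newline
    $C_y$: $z^3$, $[x^4t,x^7t,x^{10}t,x^5z,x^7z]$
  & $O_y$ & $5/6$\\
\hline
17 & $(5,6,8,9)$ & $C_y$: $z^3$, $x^3t$ & $O_t$ & $4/5$\\
\hline
18 & $(3,4,6,7)$ & $C_y$: cubic in $x^2$, $z$ & $O_t$ & $2/3$\\
\hline
\multicolumn{5}{|c|}{$d=2a_3+a_2$}\\
\hline
19 & $(6,9,10,13)$ & $C_z$: $x^6$, $x^3y^2$, $y^4$ & $O_t$ & $25/36$\\
\hline
\multicolumn{5}{|c|}{$d=3a_3$}\\
\hline
20 & $(3,3n,3n+1,3n+1)$,\newline $(3,3n+1,3n+2,3n+2)$,\newline
  $(6,6n+3,6n+5,6n+5)$,\newline
  $(3,3,5,5)$, $(9,12,19,19)$, $(9,15,23,23)$
  & $C_x$: cubic in $z$, $t$ & $O_y$ & $2/3$\\
\hline
21 & $(9,12,13,16)$, $(9,15,17,20)$
  & $C_x$: $t^3$, $y^4$ & $O_z$ & $7/12$\\
\hline
\end{longtable}}

\end{document}
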